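# Recurrent path instabilities of clean bubbles rising at high Reynolds number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The path of a shear-free spheroidal bubble of fixed shape is studied by an asymptotic expansion of the Navier–Stokes equations at large Reynolds number $Re$. The leading viscous side force is found to be a memory force of order $Re^{-3/4}$, which exceeds the Levich force, and it is reduced to explicit integrals. A spherical bubble has no path instability in this limit. The straight path of an oblate bubble of any aspect ratio, isolated values excepted, is unstable in infinitely many windows of $Re$, whose edges approach a geometric sequence. Zigzag and spiral paths bifurcate supercritically at each lower edge and subcritically at each upper edge, and an explicit inequality selects between them.

Bubbles of a few millimetres have long been known to leave the vertical as they rise through water [1]. Wu and Gharib [2] reported a supercritical zigzag bifurcation at $Re=157$ for nearly spherical bubbles and a subcritical spiral bifurcation at $Re=564$ for ellipsoidal ones. Later simulations did not reproduce their slow spherical state with a clean surface [3]. For clean bubbles the instability has since been computed with fixed [4,5] and deformable [6,7] shapes, and its nonlinear coefficients have been obtained numerically [8]. These studies and experiments in oils [9] find it at aspect ratios near or above 2. The wake of a bubble held fixed is unstable only in a bounded range of $Re$ [10]. To our knowledge, no threshold or bifurcation type has been derived analytically from the Navier–Stokes equations.

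Our concern is the limit of large $Re$, where such a derivation is possible. Inviscid spirals were described by Benjamin [11] and recently constructed by Gebhard, Niebel and Seis [12], but inviscid theory does not decide whether viscosity amplifies or damps them. For straight motion the viscous force is of order $Re^{-1}$, as shown by Levich and Moore [13,14]. We combine Moore's boundary layer with a force identity of the type used by Howe and Magnaudet [15], and with the drift coordinates that Lighthill and Auton used for a sphere in shear [16]. The link between lift and a pair of trailing vortices is known [4]. The size and phase of that lift at large $Re$, and their consequences for the path, are the results of this letter.

The bubble is a massless spheroid with an impermeable, shear-free surface, free to translate and rotate, as in [4,5]. The method is that of matched asymptotic expansions about Moore's steady flow. Remainders are therefore order estimates, as usual in boundary-layer theory, and not rigorous bounds.

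The equatorial radius, the rise speed and the liquid density are set to one. The surface is $x^2+y^2+z^2/b^2=1$, with $z$ pointing downstream. We write $e^2=1-b^2$, $d=2b^{1/3}$ and $Re=d/\nu$. The classical potential flows [17] involve

$$\alpha(z)=\int_z^\infty\frac{2b\,dz'}{(z'^2+e^2)^2},\qquad \beta(z)=\int_z^\infty\frac{2b\,dz'}{z'^2(z'^2+e^2)^2}.$$

With $\alpha_0,\beta_0$ their values at $z=b$, define

$$k=\frac1{\alpha_0}-1,\qquad C=\frac{e^2\beta_0}{2-(1+b^2)\beta_0},\qquad S=(1+k)b. \tag{1}$$

Then $2k-1=(1+k)e^2\beta_0$, and $S$ is the rate at which the surface flow converges on the rear pole. The axial, lateral and rotational added inertias $A,B,J$ equal $4\pi b/3$ times $k$, $1/(1+2k)$ and $Ce^2/5$.

A small tilt $\theta$ about the $y$ axis and a sideslip $v$ along the body $x$ axis obey

$$B\dot v-A\dot\theta=F_1+D\theta,\qquad J\ddot\theta+(A-B)v=F_2. \tag{2}$$

Here $D=O(\nu)$ is the buoyancy, and $F_1,F_2$ are the side force and torque in excess of their potential values. Without the right-hand sides the bubble oscillates with $v=A\theta/B$ and $\omega^2=A(A-B)/BJ$. The ratio $\kappa=\omega/S$ is given by

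$$\kappa^2=\frac{5k\,[2-(1+b^2)\beta_0]}{b^2e^2}. \tag{3}$$

The size of $F_j$ can be anticipated. The boundary layer sheds circulation at a rate $\nu^{1/2}$, in rings that contract to a radius $\nu^{1/4}$ behind the bubble. Rate times frontal area gives the drag, of order $\nu$. When the path curves, opposite sides of a ring leave at different times. The ring then has a side area of order $\nu^{1/4}$, which gives a side force of order $\nu^{3/4}$.

To calculate this force, write the liquid velocity as $\nabla\Phi+\mathbf u$, where $\Phi$ is the potential due to the rigid motion $\mathbf c$ of the bubble. Both $\mathbf u$ and $\mathbf W=\nabla\Phi-\mathbf c$ are solenoidal and tangent to the surface. In body axes,

$$\partial_tu_i+(\mathbf W+\mathbf u)\cdot\nabla u_i+u_j\partial_iW_j=\partial_j\Pi_{ij},$$

where $\Pi$ is the stress with the potential-flow pressure removed. Let $\mathsf E$ denote the rate of strain, $\mathbf n$ the normal into the liquid, and $[\mathbf W,\mathbf a]=\mathbf W\cdot\nabla\mathbf a-\mathbf a\cdot\nabla\mathbf W$. Multiplication by a decaying solenoidal field $\mathbf a$ and integration over the liquid give

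$$\int\big(\mathbf a\cdot\partial_t\mathbf u-\mathbf u\cdot[\mathbf W,\mathbf a]-\mathbf u\cdot\mathsf E(\mathbf a)\mathbf u\big)=-\oint\mathbf a\cdot\Pi\mathbf n-2\nu\int\mathsf E(\mathbf a):\mathsf E(\nabla\Phi+\mathbf u). \tag{4}$$

We use this identity twice. First take $\mathbf a=\nabla\Phi_j$, the flow due to unit sideslip ($j=1$) or unit rotation ($j=2$). Since $\mathbf u$ is orthogonal to gradients and $\Pi\mathbf n$ is normal,

$$F_j=\int\mathbf u\cdot[\mathbf W,\nabla\Phi_j]+\int\mathbf u\cdot(\nabla\nabla\Phi_j)\mathbf u-2\nu\int\nabla\nabla\Phi_j:\mathsf E(\nabla\Phi+\mathbf u). \tag{5}$$

Let the subscript 0 mark the steady flow and a prime a perturbation proportional to $e^{st}$, with $s$ bounded and near the imaginary axis. Up to a gradient, $[\mathbf W_0,\nabla\Phi_j]$ equals the tangent field

$$\mathbf w_1=[\mathbf W_0,\mathbf W_1],\qquad \mathbf w_2=[\mathbf W_0,\mathbf W_2]-\mathbf W_1 .$$

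The leading part of the linearized force is $\int\mathbf u'\cdot\mathbf w_j$. The other parts are estimated below.

Next take for $\mathbf a$ the tangent, shear-free solution of the adjoint problem

$$s\mathbf a-[\mathbf W_0,\mathbf a]-\nu\nabla^2\mathbf a=\mathbf w_j+\text{gradient}. \tag{6}$$

The linearization of (4) becomes

$$\int\mathbf u'\cdot\mathbf w_j=2\nu\oint\mathbf a\cdot(\nabla\nabla\Phi')\mathbf n+\int\mathbf u_0\cdot[\mathbf W',\mathbf a]+2\int\mathbf u_0\cdot\mathsf E(\mathbf a)\mathbf u'. \tag{7}$$

Away from the surface, viscosity drops out of (6). Let $\psi$ be the Stokes stream function of $\mathbf W_0$, $\varphi$ the azimuth, $X+iY=\sqrt{2\psi}\,e^{i\varphi}$, and $\tau$ the travel time along streamlines. In the coordinates $(X,Y,\tau)$ we have $\mathbf W_0=\partial_\tau$. Each contravariant component of $\mathbf a$ is thus $e^{s\tau}\int_\tau^\infty e^{-s\tau'}w\,d\tau'$, with $w$ the same component of $\mathbf w_j$.

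Streamlines that pass close to the surface continue along the rear axis. There $X=\sqrt f\,x$, $\mathbf W_0=f\mathbf e_z$ and $\mathbf W_j=-y_j\mathbf e_x$, with

$$f=1-\frac{\alpha}{\alpha_0},\qquad y_1=1+\frac{\alpha}{2-\alpha_0},\qquad y_2=z\Big(1-\frac{C\beta}{\beta_0}\Big).$$

On that axis $[\mathbf W_0,y\,\mathbf e_x]=\sqrt f\,(\sqrt f\,y)_z\,\mathbf e_x$. Near the surface, therefore, $\mathbf a=P_je^{s\tau}\partial_X$ plus a bounded part, where

$$P_1=-\int_b^\infty e^{-s\tau}(\sqrt f\,y_1)_z\,dz,\qquad P_2=\int_b^\infty e^{-s\tau}\Big[\frac{y_1}{\sqrt f}-(\sqrt f\,y_2)_z\Big]dz. \tag{8}$$

Here $d\tau=dz/f$, normalized by $\tau-(\ln f)/2S\to0$ at the pole.

On the surface put $z=b\mu$, $r=\sqrt{1-\mu^2}$ and $h^2=b^2+e^2\mu^2$. The metric is $h^2r^{-2}d\mu^2+r^2d\varphi^2$, and the second fundamental form is $\mathrm{II}=(b/h)(r^{-2}d\mu^2+r^2d\varphi^2)$. The surface speed is $q=Sr/h$. At a small distance $n$ from the surface, $\psi=rqn$ and $\tau=\zeta+(\ln2\psi)/2S$. The surface travel time $\zeta$ and an associated diffusion time $T$ are

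$$S\zeta=\ln\frac{1+\mu}{2r}+e^2(1-\mu),\qquad T=\int_\zeta^\infty r^2q^2d\zeta=\frac S3(1-\mu)^2(2+\mu).$$

In the coordinates $(\zeta,\psi,\varphi)$ the singular part of $\mathbf a$ has the components

$$a^\zeta=-\frac{P_j}{S}e^{s\zeta}g\cos\varphi,\qquad a^\varphi=-P_je^{s\zeta}g\sin\varphi, \tag{9}$$

with $g=(2\psi)^\lambda$ and $\lambda=(s-S)/2S$. It diverges as $n^{-1/2}$.

Viscosity removes this divergence within the boundary layer. There (9) still holds, and (6) reduces to $g_T=\nu g_{\psi\psi}$, with $g_\psi=0$ at $\psi=0$ and $g=(2\psi)^\lambda$ at $T=0$. The solution is self-similar, so that $\psi g_\psi=\lambda g-2Tg_T$. The heat kernel gives its surface value,

$$g_0=\pi^{-1/2}\,\Gamma\Big(\frac{1+\lambda}2\Big)(16\nu T)^{\lambda/2}. \tag{10}$$

The perturbed surface flow due to a sideslip $v$ and a rotation rate $\Omega=s\theta$ is $\mathbf W'\cdot d\mathbf x=l\,dx+p_2x\,d\mu$, where

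$$l=p_0+p_1\mu,\qquad p_0=-\frac{2v}{2-\alpha_0},\qquad p_{1,2}=b(C\mp1)\Omega .$$

Define

$$m=p_2r^2-\mu l,\qquad \sigma=\frac m{Sr},\qquad \Delta=\sigma_\zeta-\frac lr .$$

Then $W'^\zeta=\sigma\cos\varphi$ and $W'^\varphi=-(l/r)\sin\varphi$, and continuity gives $W'^\psi=-\psi\Delta\cos\varphi$.

Differentiating the impermeability condition along the surface gives $\mathbf a\cdot(\nabla\nabla\Phi')\mathbf n=-\mathrm{II}(\mathbf W',\mathbf a)-\Omega\,(\mathbf e_y\times\mathbf n)\cdot\mathbf a$. The first term on the right of (7) is therefore

$$2\pi\nu P_j\int_{-1}^1e^{s\zeta}g_0\,r\Big[\frac{bm}{h^4}-bl-\Omega(1+\mu)\Big]d\mu. \tag{11}$$

The second term is $\int H\,[\mathbf W',\mathbf a]^\zeta\,d\zeta\,d\psi\,d\varphi$, where $H=\mathbf W_0\cdot\mathbf u_0$. From (9) and the self-similarity of $g$,

$$\int_0^{2\pi}[\mathbf W',\mathbf a]^\zeta d\varphi=-\frac{\pi P_j}Se^{s\zeta}\big[(1+\lambda)(2S\sigma-\Delta)g+(\sigma T_\zeta+2T\Delta)g_T\big]. \tag{12}$$

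Moore's layer satisfies $H_\zeta=\nu r^2q^2H_{\psi\psi}$, with $H_n=2\,\mathrm{II}(\mathbf W_0,\mathbf W_0)$ at the surface. This equation is adjoint to that for $g$, so

$$\frac d{d\mu}\int_0^\infty Hg\,d\psi=-\frac{2\nu bS^2r^2}{h^4}\,g_0. \tag{13}$$

The same holds for $g_T$, whose surface value is $\lambda g_0/2T$. Both integrals vanish at the front pole.

We combine (12) and (13), exchange the order of integration and add (11). This gives the force law

$$\boxed{F_j=\nu^{3/4+s/4S}\,P_j\,Q+O(\nu^{11/12})} \tag{14}$$

where

$$Q=2\sqrt\pi\,\Gamma\Big(\frac{1+\lambda}2\Big)\int_{-1}^1(16T)^{\lambda/2}\Big\{e^{s\zeta}r\Big[\frac{bm}{h^4}-bl-\Omega(1+\mu)\Big]+\frac{bSr^2}{h^4}\Big[(1+\lambda)I_1+\frac{\lambda I_2}{2T}\Big]\Big\}d\mu, \tag{15}$$

$$I_1=\int_\zeta^\infty e^{s\zeta}(2S\sigma-\Delta)\,d\zeta,\qquad I_2=\int_\zeta^\infty e^{s\zeta}(\sigma T_\zeta+2T\Delta)\,d\zeta .$$

The factor $\nu^{s/4S}$ represents a delay $\ln(1/\nu)/4S$, the time that the vorticity spends near the rear pole. For $\Re s>0$ it only reduces the force.

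The remainder in (14) comes from the rear of the bubble. Let $\delta=\nu^{1/2}$. Near the pole, $\mathbf u'$ consists of a sideways shift of $\mathbf u_0$ with the stagnation point and a residual $\mathbf u''$. Moore's scales [14], and the transport of vorticity through them, give the following orders.

| Region | Volume | $u_0$ | $u''$ |
|---|---|---|---|
| Layer, $r\gg\delta^{1/3}$, thickness $\delta/r^2$ | $\delta\,dr/r$ | $\delta/r$ | $\delta/r$ |
| Rear region, size $\delta^{1/3}$ | $\delta$ | $\delta^{2/3}$ | $\delta^{2/3}$ |
| Wake, $\delta^{1/3}\ll n\lesssim1$ | $\delta\,dn/n$ | $\delta/n$ | $(\delta n)^{1/2}$ |

At a distance $R$ from the pole, $\mathbf a\propto n^\lambda\partial_x$ and $\mathbf W'\propto\partial_x$ to leading order. These fields commute, and the next terms give $[\mathbf W',\mathbf a]=O(Rn^{-1/2})$. The rear region and the wake thus add $O(\delta^{11/6})$ to the second term of (7).

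In the third term the shift integrates to zero at leading order, because $n^\lambda\partial_x$ does not depend on $x$. What is left is of order $\delta^{5/2}\int r^{-3}dr$ in the layer, $\delta^{11/6}$ in the rear region and $\delta^{5/2}\int n^{-3}dn$ in the wake. Each is $O(\delta^{11/6})=O(\nu^{11/12})$.

The bounded part of $\mathbf a$ and the omitted terms of (5) have no singular weight and contribute $O(\nu\ln\nu)$. Far downstream the weights decay algebraically and the disturbance is a slowly modulated wave, so that region does not contribute at this order.

For a spherical bubble, Eq. (15) can be checked exactly. The motion $v=1$, $\Omega=s$ describes a sphere that turns about its centre while rising straight, so the force must vanish for every $s$. In this case $I_1=-2e^{s\zeta}(1-\mu)/r$ and $I_2=e^{s\zeta}(Sr^3-4T\mu/r)$. The integrand of (15) becomes

$$-S\frac d{d\mu}\big[r^3e^{s\zeta}(16T)^{\lambda/2}\big],$$

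and $Q=0$ as required.

A sphere on a gently curved path ($s=0$, $v=0$, $\Omega>0$) does feel the force. The first bracket of (15) vanishes and $\lambda=-1/2$, while

$$2S\sigma-\Delta=\frac{2\Omega(1-\mu)}r>0,\qquad \sigma T_\zeta+2T\Delta=-\frac{S\Omega r^3(1-\mu)(3+\mu)}{3(1+\mu)^2}<0 .$$

Hence $Q>0$. Since $P_1=-1$, there is a lift of order $\nu^{3/4}\Omega$ toward the centre of curvature. The memory force on a sphere vanishes with the lateral acceleration and is small compared with the added inertia. The only path mode is then the decaying one, $s\simeq-D/A$, so a clean sphere has no path instability in this limit.

The ellipsoidal bubble behaves differently, because the new force acts on a neutral oscillation. Besides the root $s\simeq-D/A$, Eqs. (2) and (14) give

$$s=i\omega+K\nu^{(3+i\kappa)/4}+O(\nu^{11/12}),\qquad K=\frac{PQ}{2sJ},\qquad P=P_2-\frac{A-B}{Bs}P_1 .$$

The coefficient $K$ is evaluated at $s=\Omega=i\omega$ and $v=A/B$, so it depends on $b$ alone. The growth rate is

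$$\boxed{\Re s=|K|\,\nu^{3/4}\cos\Big(\frac\kappa4\ln\frac{Re}d-\arg K\Big)+O(\nu^{11/12})} \tag{16}$$

and the Levich damping lies inside the remainder.

We now show that $K\ne0$ except at isolated aspect ratios. The function $K(b)$ is analytic for $0<b<1$, as is seen by rotating the contours in (8) at infinity. Continue it to $b>1$ along a small half circle below $b=1$, on which $\Re s\ge0$. At the rear pole each integrand is a power times a power series, so termwise integration makes the continuation meromorphic.

For $b>1$ the root $s$ is real. By (3), $s/S$ runs from $\infty$ to $0$, so $s=S$ at some $b>1$. It suffices to show that both $P$ and $Q$ have a pole there.

For $b>1$ we have $0<2k<1$. Bernoulli's inequality $1+y/b^2\ge(1+y)^{1/b^2}$ gives

$$\beta_0=\frac1{b^2}\int_0^\infty\frac{dy}{(1+y)^2(1+y/b^2)^{3/2}}\le\frac2{2b^2+3},\qquad\text{so}\qquad 0<-C\le\frac{b^2-1}{b^2+2}.$$

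At $s=S$ the integrand of $P$ behaves near $z=b$ as $(1+k)[2k-b^2(1-C)]/f$. The bracket is negative, so $P$ has a pole.

In $Q$ only $I_1$ diverges. Expansion at the rear pole gives $2S\sigma-\Delta=\gamma r+O(r^3)$, with

$$\gamma=3p_2+p_1+(1+e^2)(p_0+p_1). \tag{17}$$

Thus $I_1\simeq\gamma/(S-s)$, and this multiplies a positive integral in (15). With $p_0=-2k(1+k)$ and $\Omega=S$,

$$\frac\gamma{1+k}=2k(b^2-2)+b^2[b^2+(6-b^2)C]>\min(0,b^2-2)+\frac{b^2(b^4-3b^2+5)}{b^2+2}.$$

The last fraction is positive, and it exceeds $2-b^2$ by $(b^2-1)(b^4-b^2+4)/(b^2+2)$. Hence $\gamma>0$ and $Q$ has a pole. It follows that $K$ is not identically zero, and its zeros in $0<b<1$ are isolated.

For every other oblate shape, (16) changes sign at

$$Re_N\simeq d\,\exp\Big\{\frac4\kappa\Big[\arg K+\big(N-\tfrac12\big)\pi\Big]\Big\},\qquad \frac{Re_{N+1}}{Re_N}\to e^{4\pi/\kappa}, \tag{18}$$

for all large integers $N$. The oscillation grows for $Re_N<Re<Re_{N+1}$ when $N$ is even and is damped when $N$ is odd. Its Strouhal number is $St=\omega d/2\pi$.

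The type of each bifurcation follows from the same argument, applied to an inviscid orbit of small tilt amplitude $\epsilon$. Here we assume that the expansion in $\nu$ is uniform in $\epsilon$. The amplitude is a function of the energy and the impulses, so $\dot\epsilon$ is a periodic combination of the forces (5). Its mean is again given by an adjoint field, now built on the periodic flow.

Viscosity enters that mean only through the exponent of the adjoint at the surface. Let $S_1,S_2$ be the mean surface contraction rates at the rear stagnation trajectory, with $S_1$ in the plane of a zigzag. A particle at distance $n$ leaves after a time $\ln(1/n)/(S_1+S_2)$. Over this time the adjoint grows at the rate $S_1$ and changes phase at the orbital frequency $\tilde\omega$. For a spiral, which is steady in a rotating frame, $S_1=S_2$ and $-S_1\pm i\tilde\omega$ are the surface eigenvalues of the stagnation point in that frame. In both cases

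$$\frac{\langle\dot\epsilon\rangle}\epsilon\simeq\Re\big(\tilde K\nu^{1+\tilde\lambda/2}\big),\qquad \tilde\lambda=\frac{i\tilde\omega-S_1}{S_1+S_2}. \tag{19}$$

Here $\tilde K=K+O(\epsilon^2)$ is independent of $\nu$, and higher harmonics enter at $O(\epsilon^4)$. The rise speed changes only by $O(\epsilon^2)$, because $[\mathbf W,\nabla\Phi]$ is a gradient and the first term of (5) does no work.

The dominant nonlinear effect on the phase of (19) is thus the change in $\Im\tilde\lambda$, which is multiplied by $\ln Re$. Writing $2\Im\tilde\lambda=\kappa(1-c\,\epsilon^2)$, we find the neutral amplitude

$$\epsilon^2\simeq\frac{Re-Re_N}{c\,Re_N\ln Re_N}, \tag{20}$$

with a relative error $O(1/\ln Re_N)$ near onset.

The constant $c$ is fixed by the potential flow. Let $\mathbf x$ be the lateral position near the pole, treat the $p_i$ as lateral vectors, and put $\mathbf l=\mathbf p_0+\mathbf p_1$. To third order the surface flow is

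$$\dot{\mathbf x}=\mathbf l-S\cos\theta\,\mathbf x-[(\mathbf p_2+b^2\mathbf l)\cdot\mathbf x]\,\mathbf x-\tfrac12|\mathbf x|^2\mathbf p_1+(b^2-\tfrac12)S|\mathbf x|^2\mathbf x .$$

To first order the stagnation trajectory has the complex amplitude $\xi\theta$, where

$$\xi=-\frac{\eta_1+i\kappa\eta_2}{1+i\kappa},\qquad \eta_1=\frac{2k}b,\qquad \eta_2=b(1-C).$$

On it $\langle\mathbf l\cdot\mathbf x\rangle=S\langle|\mathbf x|^2\rangle$. Averaging the divergence then gives $S_1+S_2=2S\langle\cos\theta\rangle+\langle\boldsymbol\gamma\cdot\mathbf x\rangle$, with $\gamma$ as in (17). Hence

$$\frac{S_1+S_2}{2S}=1+\big(M-\tfrac12\big)\langle\theta^2\rangle,\qquad M=\big(1-\tfrac12b^2\big)|\xi|^2+\kappa b(1+2C)\,\Im\xi .$$

A zigzag obeys $\ddot\theta=-\omega^2\sin\theta\cos\theta$, so $\langle\theta^2\rangle=\epsilon^2/2$ and $\tilde\omega=\omega(1-\epsilon^2/4)$. A spiral has $\theta=\epsilon$ and precesses at the rate $\omega$. To this order its $\tilde\omega$ is the component of that rotation along the normal at the stagnation point, $\omega(1-|1+b\xi|^2\epsilon^2/2)$. Therefore

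$$c_{\rm zigzag}=\tfrac12M,\qquad c_{\rm spiral}=M+\tfrac12\big(|1+b\xi|^2-1\big). \tag{21}$$

Both constants are positive for every oblate bubble. Indeed $k>1/2$ and $C>0$, so $\eta_1>b>\eta_2$ and $\eta_1-\eta_2>bC$. This gives $\Im\xi=\kappa(\eta_1-\eta_2)/(1+\kappa^2)>0$, hence $M>0$, and

$$(1+\kappa^2)\,c_{\rm spiral}=\eta_1(\eta_1-b)+\kappa^2b\,[(1+2C)(\eta_1-\eta_2)-C\eta_2]>0 .$$

By (20), both branches bend toward larger $Re$. They are supercritical at the lower edge of each window and subcritical at the upper edge. Just above an upper edge a small tilt decays while a larger one grows, so the path depends on how the bubble is released.

At an axisymmetric Hopf bifurcation with two supercritical branches, the stable branch is the one with the larger mean-square amplitude [18]. The spiral is therefore selected when $c_{\rm spiral}<2c_{\rm zigzag}$, that is, when

$$(2k-1)^2+\kappa^2(1-b^2+b^2C)^2<1+\kappa^2 . \tag{22}$$

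The zigzag is selected when the inequality is reversed. Two examples follow from (1), (3) and (22).

| Aspect ratio | $k$ | $C$ | $\kappa$ | $Re_{N+1}/Re_N$ | Stable path at onset |
|---|---|---|---|---|---|
| 2 | 1.115 | 0.564 | 5.54 | 9.7 | spiral |
| 3 | 1.743 | 1.045 | 8.75 | 4.2 | zigzag |

These windows are distinct from the first onset in water, which the present expansion does not predict. At aspect ratio 2 they have $St\approx1.5$, whereas Wu and Gharib measured $St\approx0.02$. We have not evaluated $|K|$. It contains a gamma function that is exponentially small in $\kappa$, and the relative error in (16) falls only as $Re^{-1/6}$. We therefore expect the first window to lie far above the Reynolds numbers of air bubbles in water. The force law (14) holds at low frequency as well, and it could be tested on a bubble with a prescribed curved path. Its extension to a deforming surface remains open.

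In summary, the leading viscous side force on a clean spheroidal bubble is of order $Re^{-3/4}$ and acts with a delay that grows as $\ln Re$. It leaves the straight path of a sphere stable. For an oblate bubble, however slightly flattened, and apart from isolated aspect ratios, it produces an infinite sequence of critical Reynolds numbers with limiting ratio $e^{4\pi/\kappa}$. The bifurcations alternate between supercritical and subcritical, and inequality (22) decides between spiral and zigzag.

---

[1] P. G. Saffman, J. Fluid Mech. **1**, 249 (1956); P. C. Duineveld, J. Fluid Mech. **292**, 325 (1995).

[2] M. Wu and M. Gharib, arXiv:patt-sol/9804002 (1998); see also Phys. Fluids **14**, L49 (2002).

[3] B. Yang, A. Prosperetti and S. Takagi, Phys. Fluids **15**, 2640 (2003).

[4] G. Mougin and J. Magnaudet, Phys. Rev. Lett. **88**, 014502 (2002).

[5] J. Tchoufag, J. Magnaudet and D. Fabre, J. Fluid Mech. **751**, R4 (2014).

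[6] M. A. Herrada and J. Eggers, Proc. Natl. Acad. Sci. USA **120**, e2216830120 (2023).

[7] P. Bonnefis, D. Fabre and J. Magnaudet, Proc. Natl. Acad. Sci. USA **120**, e2300897120 (2023); P. Bonnefis, J. Sierra-Ausin, D. Fabre and J. Magnaudet, J. Fluid Mech. **980**, A19 (2024).

[8] J. Tchoufag, D. Fabre and J. Magnaudet, Phys. Rev. Lett. **115**, 114501 (2015).

[9] R. Zenit and J. Magnaudet, Phys. Fluids **20**, 061702 (2008).

[10] J. Magnaudet and G. Mougin, J. Fluid Mech. **572**, 311 (2007).

[11] T. B. Benjamin, J. Fluid Mech. **181**, 349 (1987).

[12] B. Gebhard, L. Niebel and C. Seis, arXiv:2609.26283 (2026).

[13] V. G. Levich, *Physicochemical Hydrodynamics* (Prentice-Hall, 1962).

[14] D. W. Moore, J. Fluid Mech. **16**, 161 (1963); **23**, 749 (1965).

[15] M. S. Howe, Q. J. Mech. Appl. Math. **48**, 401 (1995); J. Magnaudet, J. Fluid Mech. **689**, 564 (2011).

[16] M. J. Lighthill, J. Fluid Mech. **1**, 31 (1956); T. R. Auton, J. Fluid Mech. **183**, 199 (1987).

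[17] H. Lamb, *Hydrodynamics*, 6th ed. (Cambridge, 1932), Chaps. V and VI.

[18] M. Golubitsky and I. Stewart, Arch. Ration. Mech. Anal. **87**, 107 (1985).
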